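\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{examples}[equation]{Examples}
\newtheorem{subsec}[equation]{}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\lf}{\mathfrak l}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
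\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Tr}{\operatorname{Transp}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Real orbits of theta-groups]
{Gradings of odd order, Galois cohomology,\\ and real orbits of theta-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite diagonalizable real group $Q$ of odd order act on a connected
real linear algebraic group $H$. We prove that the map
$\Ho^1(\R,H^Q)\to\Ho^1(\R,H)$ is injective. For a cyclic grading of any order
of a simply connected group, we prove that the cohomology of the fixed
subgroup embeds into the cohomology of two real forms of the group.
It follows that, up to the identity component of the automorphism group, a
grading of odd order on a real algebra is determined by its complexification.
It also follows that, in every theta-representation of odd order, a real
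semisimple orbit is the intersection of a complex orbit with a real adjoint
orbit. We give conjugacy criteria for arbitrary elements when the order is
odd, and for semisimple elements when the order is arbitrary.
We also study real Cartan subspaces and the existence of real points in
complex orbits. The proofs use no computer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g=\bigoplus_{i\in\Z_m}\g_i$ be a real semisimple Lie algebra graded by
a cyclic group of order $m$. Let $G$ be the simply connected real algebraic
group with Lie algebra $\g$, and let $G_0$ be its connected subgroup with Lie
algebra $\g_0$. The representation of $G_0$ in $\g_1$ is called a
theta-representation. Over $\C$ its orbits are described by the theory of
Vinberg (\cite{V76}, \cite{V79}). The best known application is the
classification of the trivectors of $\C^9$ by Vinberg and Elashvili
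\cite{VE78}, which uses a $\Z_3$-grading of $E_8$.

Over $\R$ a complex orbit may contain several real orbits, or none, and the
Cartan subspaces need not be conjugate. For $m=1$ the real semisimple orbits
are known from the work of Kostant \cite{K55} and Sugiura \cite{Su59}. For
$m=2$ see Oshima and Matsuki \cite{OM80}. Real $\Z$-gradings were studied by
Djokovi\'c \cite{Dj82}, and real $\Z_m$-gradings by L\^e \cite{Le11}.
Borovoi, de Graaf and L\^e \cite{BGL} classified the trivectors of $\R^9$ by
computing the Galois cohomology of the stabilizers one by one.
There are now effective methods for computing the cohomology of any given real
group; see \cite{AT18}, \cite{BT21}, \cite{BG24}. They apply to one
stabilizer at a time.

Three facts came out of the computations in \cite[Sections 7 and 8]{BGL}.
All real Cartan subspaces of $\bigwedge^3\R^9$ are conjugate. A complex
semisimple orbit contains at most one real orbit. Every complex orbit stable
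under complex conjugation has a real point, although an obstruction in $\Ho^2$
could have prevented this. One would like to know the general laws behind
these facts, and above all how much the grading adds to the problem of
classifying real adjoint orbits.

Our main result says that a grading of odd order adds nothing to the Galois
cohomology of a connected stabilizer (Theorem \ref{t:odd}). For a grading of
even order and a simply connected group, all that it adds is a second real
form (Theorem \ref{t:two}). The proofs rest on the following observations.
\begin{itemize}
\item The complex conjugation $\sigma$ and the grading automorphism $\theta$
  generate a dihedral group. Thus $\theta\sigma$ is a second real structure.
  It is conjugate to $\sigma$ when $m$ is odd.
\item A cohomology class that is trivial for both real structures gives a
  point of a compact symmetric space. A shortest geodesic to the orbit of
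  this point stays in one alcove.
\item For odd $m$, a module over the dihedral group that is killed by
  $1+\theta+\dots+\theta^{m-1}$ has no Galois cohomology. This lets us pass
  from simply connected groups to all connected groups.
\end{itemize}

Some special cases and ingredients are classical. When $Q$ is a split torus,
Theorem \ref{t:odd} follows from the theory of Borel and Tits \cite{BT65}.
When $Q$ acts through a subtorus of $H$, it can be deduced from results on
symmetric spaces as in Richardson \cite{Ri82}. The stabilizers of semisimple
elements are not of this kind, because $\theta$ acts nontrivially on their
centers. The geodesic argument is of the kind used by Bott and Samelson
\cite{BS58}, and it is close to the description by Matsuki \cite{Ma97} of
double cosets for two involutions. Theorem \ref{t:two} was suggested by
Scheiderer's Hasse principle \cite{Sc96} over $\R((t))$, whose two orderings
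correspond to our two real structures; we do not use that principle.
Theorem \ref{t:points} is a graded real analogue of a theorem of Kottwitz
\cite{Ko82}, and its proof follows the same plan.

Our results fall short of a complete classification of real orbits in all
theta-representations. For even $m$ we treat only semisimple elements.
For an element with disconnected centralizer our criterion still involves the
component group. We prove nothing about trivectors in dimension greater
than $9$.

In Section \ref{s:results} we state the results. Section \ref{s:coh} contains
the proofs of the cohomological theorems, and examples showing that their
hypotheses are needed. Section \ref{s:orbits} is devoted to orbits, and
Section \ref{s:cartan} to Cartan subspaces. In Section \ref{s:tri} we
specialize to trivectors.

\subsection{Notation and conventions}

An $\R$-group is a linear algebraic group $H$ over $\R$. We often identify it
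with $H(\C)$, equipped with the complex conjugation $\sigma$. Its identity
component is $H^\circ$. A \emph{cocycle} is an element $c\in H$ with
$c\,\sigma(c)=1$. The cocycles $c$ and $h^{-1}c\,\sigma(h)$ are
\emph{equivalent}, and $\Ho^1H=\Ho^1(\R,H)$ is the set of equivalence classes.

By a \emph{diagonalizable} $\R$-group we mean a product of copies of $\Gm$ and
of groups $\mu_m$, with the usual real structure. We say that it is \emph{odd}
if its character group has no element of order $2$. Actions of $\R$-groups are
defined over $\R$, and $H^Q$ is the subgroup of $Q$-fixed points.

Put $\zeta=e^{2\pi i/m}$. An action of $\mu_m$ on $H$ is the same as an
automorphism $\theta$ of the complex group $H$ (the action of $\zeta$) such
that
\[\theta^m=1,\qquad \sigma\theta\sigma=\theta^{-1}.\]
We write $H^\theta$ for $H^{\mu_m}$. The map $\sigma^a=\theta\sigma$ is another
real structure on $H$. We denote the resulting $\R$-group by $H^a$. Since
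$\sigma^a=\sigma$ on $H^\theta$, the group $H^\theta$ is an $\R$-subgroup of
both $H$ and $H^a$.

Throughout, $\g$, $G$ and $G_0$ are as above, and $\g^\C=\g\otimes\C$. The
grading defines an action of $\mu_m$ on $G$, and $\theta=\zeta^j$ on
$\g_j^\C$. We have $G_0=G^\theta$, because $G^\theta$ is connected
\cite[Theorem 8.1]{St68}. We write $\z(x)$ for the centralizer of $x$ in
$\g^\C$.

\section{The results}\label{s:results}

\subsection{Galois cohomology of fixed subgroups}

\begin{theorem}\label{t:odd}
Let an odd diagonalizable $\R$-group $Q$ act on a connected $\R$-group $H$.
Then the maps
\[\Ho^1H^Q\to\Ho^1H\qquad\text{and}\qquad \Ho^1(H^Q)^\circ\to\Ho^1H\]
are injective. In particular, $H(\R)$ acts transitively on $(H/H^Q)(\R)$.
\end{theorem}

\begin{theorem}\label{t:two}
Let $\mu_m$ act on an $\R$-group $H$, where $m$ is arbitrary. Assume that
either $H$ is semisimple and simply connected, or $H$ is a torus and
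$H^\theta$ is finite. Then the map
\[\Ho^1H^\theta\to\Ho^1H\times\Ho^1H^a\]
is injective.
\end{theorem}

\begin{corollary}\label{c:gradings}
Let $\mathcal A$ be a finite-dimensional real algebra, not necessarily
associative, and let $H$ be the identity component of its algebraic group of
automorphisms. Consider two gradings of $\mathcal A$ by an abelian group
without elements of order $2$. If their complexifications are conjugate under
$H(\C)$, then the gradings are conjugate under $H(\R)$.
\end{corollary}

\subsection{The orbits}

For $x,y\in\g_1$ we put $\Tr(x,y)=\{g\in G(\C)\mid gx=y\}$.

\begin{theorem}\label{t:orbits-odd}
Let $m$ be odd, and let $x,y\in\g_1$.
\begin{enumerate}
\item[\rm(i)] The elements $x$ and $y$ are conjugate under $G_0(\R)$ if and
  only if some connected component of $\Tr(x,y)$ meets both $G_0(\C)$ and
  $G(\R)$.
\item[\rm(ii)] If the stabilizer of $x$ in $G$ is connected, in particular if
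  $x$ is semisimple, then
  \[G_0(\R)\cdot x=G_0(\C)\cdot x\ \cap\ G(\R)\cdot x.\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:orbits-any}
Let $m$ be arbitrary, and let $x,y\in\g_1$ with $x$ semisimple. Let $L$ be the
stabilizer of $x$ in $G$, and let $L'$ be its derived group.
\begin{enumerate}
\item[\rm(i)] The elements $x$ and $y$ are conjugate under $G_0(\R)$ if and
  only if some coset $gL'\subseteq\Tr(x,y)$ meets each of $G_0(\C)$, $G(\R)$
  and $G^a(\R)$.
\item[\rm(ii)] If the stabilizer of $x$ in $G_0$ is finite, then
  \[G_0(\R)\cdot x=G_0(\C)\cdot x\ \cap\ G(\R)\cdot x\ \cap\ G^a(\R)\cdot x.\]
\end{enumerate}
\end{theorem}

Note that $e^{\pi i/m}\g_1$ is contained in the real Lie algebra of $G^a$.
So conjugacy under $G^a(\R)$ is again a question about real adjoint orbits.

\begin{theorem}\label{t:points}
Let $m$ be odd. Assume that $\g_1$ contains a regular nilpotent element of
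$\g$. Then every $\sigma$-stable $G_0(\C)$-orbit in $\g_1^\C$ has a real point.
\end{theorem}

\subsection{The Cartan subspaces}

A (real) \emph{Cartan subspace} is a maximal subspace of $\g_1$ consisting of
commuting semisimple elements. All of them have the same dimension $r$, the
rank of the grading. We fix one of them, $\cc$, and denote by $W$ the little
Weyl group of $\cc^\C$. The following theorem reduces the search for the real
Cartan subspaces to gradings of rank one, as Cayley transforms do for $m=1$.

\begin{theorem}\label{t:chain}
Let $m$ be arbitrary. For every Cartan subspace $\cc'\subseteq\g_1$ there are
Cartan subspaces $\cc=\cc_0,\cc_1,\dots,\cc_n$ such that
$\dim(\cc_i\cap\cc_{i+1})\ge r-1$ for all $i$, and $\cc_n$ is conjugate to
$\cc'$ under $G_0(\R)$.
\end{theorem}

The grading is called \emph{stable} if some semisimple element of $\g_1^\C$
has finite stabilizer in $G_0$.

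\begin{theorem}\label{t:stable}
Assume that the grading is stable and that $m$ is odd.
\begin{enumerate}
\item[\rm(i)] The set of $G_0(\R)$-conjugacy classes of Cartan subspaces
  embeds into $\Ho^1W$.
\item[\rm(ii)] Assume that all reflections in $W$ have odd order. Then all
  Cartan subspaces are conjugate under $G_0(\R)$, and real basic invariants
  define a bijection from the set of semisimple $G_0(\R)$-orbits onto $\R^r$.
\end{enumerate}
\end{theorem}

Table \ref{tab} lists the stable gradings of odd order of the complex simple
Lie algebras, taken from \cite{RLYG}. The little Weyl groups are given in the
notation of Shephard and Todd. The last column follows from Theorem
\ref{t:stable}, and it is valid for every real form of the graded Lie algebra.

\begin{table}[ht]
\caption{Stable gradings of odd order}\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
Type & $m$ & $W$ & Orders of reflections & Classes of Cartan subspaces\\
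\hline
$A_{n-1}$, $n$ odd & $n$ & $\mu_n$ & odd & $1$\\
${}^3D_4$ & $3$ & $G_4$ & $3$ & $1$\\
$G_2$ & $3$ & $\mu_6$ & odd and even & $\le2$\\
$F_4$ & $3$ & $G_5$ & $3$ & $1$\\
$E_6$ & $3$ & $G_{25}$ & $3$ & $1$\\
$E_6$ & $9$ & $\mu_9$ & odd & $1$\\
$E_8$ & $3$ & $G_{32}$ & $3$ & $1$\\
$E_8$ & $5$ & $G_{16}$ & $5$ & $1$\\
$E_8$ & $15$ & $\mu_{30}$ & odd and even & $\le2$\\
\hline
\end{tabular}
\end{table}

\section{Real Galois cohomology}\label{s:coh}

\subsection{Preliminaries}

\begin{subsec}\label{ss:standard}
We use the following standard facts; see \cite[I.5]{Se97}.
\begin{enumerate}
\item[(a)] For an $\R$-subgroup $F\subseteq H$, the $H(\R)$-orbits in
  $(H/F)(\R)$ correspond bijectively to the elements of
  $\ker[\Ho^1F\to\Ho^1H]$.
\item[(b)] If $P$ is a finite $\R$-group of odd order, then $\Ho^1P=1$.
  Indeed, the cocycles correspond to the involutions in
  $P\rtimes\langle\sigma\rangle$, and these are conjugate by Sylow's theorem.
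\item[(c)] If $R$ is a normal unipotent $\R$-subgroup of $H$, then
  $\Ho^1H\to\Ho^1(H/R)$ is bijective \cite[Lemma 1.13]{Sa81}; see also
  \cite[Section 4.3]{BGL}.
\end{enumerate}
\end{subsec}

\begin{subsec}\label{ss:twist}
\textbf{Twisting.} Let $c_1,c_2\in H^Q$ be cocycles. The real structure
$\sigma_1=\Int(c_1)\sigma$ is compatible with the action of $Q$, because $c_1$
is $Q$-fixed. If $Q=\mu_m$, then $\sigma_1^a=\Int(c_1)\sigma^a$. The element
$c_2c_1^{-1}$ is a cocycle for $\sigma_1$. It is trivial in a given subgroup
containing $c_1$ and $c_2$ exactly when $c_1$ and $c_2$ are equivalent in that
subgroup. The hypotheses of Theorems \ref{t:odd} and \ref{t:two} do not change
when we replace $\sigma$ by $\sigma_1$. Therefore it suffices to prove that
the maps in these theorems have trivial kernels.
\end{subsec}

\begin{lemma}\label{l:dihedral}
Let $M$ be an abelian group, written additively, with automorphisms $\theta$
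and $\sigma$ such that $\theta^m=\sigma^2=1$ and
$\sigma\theta\sigma=\theta^{-1}$. Assume that $m$ is odd and that
$1+\theta+\dots+\theta^{m-1}=0$. If $a\in M$ and $\sigma a=\pm a$, then
$a=b\pm\sigma b$ for some $b\in M$, with the same sign.
\end{lemma}

\begin{proof}
Put $e=-(\theta+\theta^3+\dots+\theta^{m-2})$. Then $(1+\theta)e=1$. Hence
$\sigma e\sigma=(1+\theta^{-1})^{-1}=\theta e$, and $e+\sigma e\sigma=1$.
We take $b=ea$.
\end{proof}

\subsection{Compact forms and alcoves}

Let $H$ be as in Theorem \ref{t:two}. The finite group
$\langle\theta,\sigma\rangle$ preserves a maximal compact subgroup $U$ of
$H(\C)$. This is clear for a torus, and in the semisimple case it follows from
Cartan's fixed point theorem. Let $\uu$ be the Lie algebra of $U$. Every
$h\in H$ has a unique polar decomposition $h=\exp(P)u$ with $P\in i\uu$ and
$u\in U$. This decomposition commutes with $\theta$ and $\sigma$.

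\begin{lemma}[well known; cf. {\cite{AT18}}]\label{l:compact}
Every cocycle in $H^\theta$ is equivalent in $H^\theta$ to a cocycle in
$U^\theta$. If $c\in U$ and $c=h^{-1}\sigma(h)$ with $h\in H$, then $h$ can be
chosen in $U$. The same holds for $\sigma^a$.
\end{lemma}

\begin{proof}
Let $c=\exp(P)u\in H^\theta$ be a cocycle. Then $P$ and $u$ are
$\theta$-fixed. The equality $c=\sigma(c)^{-1}$ gives $\Ad(u)\sigma P=-P$.
For $b=\exp(P/2)\in H^\theta$ we obtain $b^{-1}c\,\sigma(b)=u$.

Now let $c\in U$ and $\sigma(h)=hc$, where $h=\exp(P)u$. Comparing the polar
decompositions of the two sides, we obtain $\sigma(u)=uc$.
\end{proof}

\begin{subsec}\label{ss:alcove}
Let $U$ be semisimple and simply connected, and let $\ttt$ be a maximal
abelian subalgebra of $\uu^\theta$. We decompose $\uu\otimes\C$ into common
eigenspaces of $\ttt$ and $\theta$. On such an eigenspace $X\in\ttt$ acts by
$2\pi i\,\alpha(X)$, where $\alpha\in\ttt^*$, and $\theta$ acts by $\zeta^j$.
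For each pair $(\alpha,j)$ that occurs with $\alpha\ne0$ and each $n\in\Z$,
the hyperplane
\[\{X\in\ttt\mid\alpha(X)+j/m=n\}\]
is called a \emph{wall}. The connected components of the complement of the
walls are the \emph{alcoves}.
\end{subsec}

We need the classical description of twisted conjugacy classes.

\begin{proposition}[see {\cite{We01}, \cite{Me17}}]\label{p:alcove}
Let $X_1$ and $X_2$ lie in the closure of one alcove. If the elements
$\exp(X_1)\theta$ and $\exp(X_2)\theta$ of $U\rtimes\langle\theta\rangle$ are
conjugate under $U$, then $X_1=X_2$.
\end{proposition}

This is usually stated for a diagram automorphism. The general case differs by
a translation of $\ttt$, since $\theta$ is conjugate to the product of a
diagram automorphism $\theta_0$ and an inner automorphism given by an element
of a maximal torus of $U^{\theta_0}$.

\subsection{Two real forms}

\begin{proof}[Proof of Theorem \ref{t:two}]
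By \ref{ss:twist} and Lemma \ref{l:compact}, we may start from a cocycle
$c\in U^\theta$ such that
\[c=u^{-1}\sigma(u)=v^{-1}\sigma^a(v)\qquad\text{with }u,v\in U.\]
We must show that $c$ is trivial in $H^\theta$.

We work in the compact group $U\rtimes D$, where $D$ is the dihedral group of
order $2m$ generated by $\theta$ and $\sigma$. To avoid confusion, we write
$\tau$ for $\sigma$ regarded as an element of this group, and we put
$\tau'=\theta\tau$. Our assumption reads
\[u^{-1}\tau u=c\tau,\qquad v^{-1}\tau'v=c\tau'.\]
Put $z=u\theta u^{-1}\in U\theta$, and let $K$ be the identity component of
$U^\sigma$. It suffices to show that $z=k\theta k^{-1}$ for some $k\in K$.
Indeed, then $b=k^{-1}u$ lies in $U^\theta$, and $c=b^{-1}\sigma(b)$.

\emph{Step 1: a symmetric space containing $\theta$ and $z$.}
We choose a bi-invariant Riemannian metric on $U\rtimes D$. The map
$y\mapsto\tau y^{-1}\tau$ is an isometry of $U\theta$ fixing $\theta$. Let $Y$
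be the connected component of its fixed set that contains $\theta$. Then $Y$
is a compact totally geodesic submanifold, and $K$ acts on it isometrically by
conjugation.

Since $c$ commutes with $\theta$, we have
\[z\tau=u\,\theta\,(u^{-1}\tau u)\,u^{-1}=u\,c\tau'\,u^{-1}=w\tau'w^{-1},
\qquad\text{where }w=uv^{-1}.\]
Let $w_t$ be a path from $1$ to $w$ in $U$, and put
$y_t=w_t\tau'w_t^{-1}\tau$. Then $(y_t\tau)^2=1$, that is,
$\tau y_t^{-1}\tau=y_t$. The path $y_t$ joins $\theta$ to $z$. Thus $z\in Y$.

\emph{Step 2: a shortest geodesic.}
We replace $z$ by a point of its $K$-orbit whose distance to $\theta$ in $Y$
is minimal. Let
\[\gamma(s)=\exp(sX)\,\theta,\qquad 0\le s\le1,\quad X\in\uu,\]
be a shortest geodesic in $Y$ from $\theta$ to $z$. We must prove that $X=0$.

Since $\gamma$ lies in $Y$, we have $\sigma X=-\theta^{-1}X$. Since $K$ acts
by isometries, $\gamma$ is a shortest path between the $K$-orbits of $\theta$
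and $z$. Hence it is orthogonal to the orbit of $\theta$. The tangent space of
this orbit is $\{Z-\theta Z\mid Z\in\uu^\sigma\}$. So $X-\theta^{-1}X$ is
orthogonal to $\uu^\sigma$. But $X-\theta^{-1}X=X+\sigma X$ belongs to
$\uu^\sigma$. It follows that
\[\theta X=X,\qquad\sigma X=-X.\]
If $H$ is a torus and $H^\theta$ is finite, then $\uu^\theta=0$ and we are
done. From now on $U$ is semisimple and simply connected.

\emph{Step 3: the geodesic crosses no wall.}
Fix $s$ with $0<s<1$, and let $\z_s\subseteq\uu$ be the fixed subalgebra of
$\Ad\gamma(s)$. It contains $X$. It is $\sigma$-stable, because
$\tau\gamma(s)\tau=\gamma(s)^{-1}$. We claim that $X$ is central in $\z_s$.

Suppose that $[Z,X]\ne0$ for some $Z\in\z_s$ with $\sigma Z=Z$. For small
$\varepsilon>0$ the element $k=\exp(\varepsilon Z)\in K$ fixes $\gamma(s)$,
and $\Ad(k)X\ne X$. We follow $\gamma$ on $[0,s]$ and $k\gamma k^{-1}$ on
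$[s,1]$. This is a path in $Y$ from $\theta$ to $kzk^{-1}$. It has the same
length as $\gamma$, and it has a corner. So it can be shortened, contrary to
the choice of $z$.

Thus $X$ commutes with the $\sigma$-fixed elements of $\z_s$. If $Z\in\z_s$
and $\sigma Z=-Z$, then $[X,Z]$ is $\sigma$-fixed. Hence $[X,[X,Z]]=0$. Since
$\ad X$ is semisimple, $[X,Z]=0$. The claim is proved.

Choose $\ttt$ as in \ref{ss:alcove} with $X\in\ttt$. If $sX$ lies on the wall
given by $(\alpha,j,n)$, then the corresponding eigenspace is contained in
$\z_s\otimes\C$, and the claim gives $\alpha(X)=0$. So a wall that meets the
open segment from $0$ to $X$ contains this segment. Therefore $0$ and $X$ lie
in the closure of one alcove. The elements $\theta$ and $\exp(X)\theta=z$ are
conjugate under $U$. By Proposition \ref{p:alcove} we have $X=0$, as required.
\end{proof}

\subsection{Gradings of odd order}

\begin{proposition}\label{p:cyclic}
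Let $\mu_m$ act on a connected $\R$-group $H$, where $m$ is odd. Put
$F=(H^\theta)^\circ$. Then:
\begin{enumerate}
\item[\rm(i)] the group $H^\theta/F$ has odd order;
\item[\rm(ii)] the map $\Ho^1F\to\Ho^1H$ has trivial kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $H$ is semisimple and simply connected.}
Here $H^\theta=F$ by \cite[Theorem 8.1]{St68}. Let $c=h^{-1}\sigma(h)\in F$
with $h\in H$. Choose $l$ with $2l\equiv1\pmod m$. Then
$\sigma^a\theta^l=\theta^l\sigma$. For $h'=\theta^l(h)$ we obtain
\[h'^{-1}\sigma^a(h')=\theta^l\big(h^{-1}\sigma(h)\big)=\theta^l(c)=c.\]
So $c$ is trivial in $H^a$ as well. By Theorem \ref{t:two} it is trivial in
$F$.

\emph{Step 2: $H$ is a torus.}
The norm map $\nu(t)=t\,\theta(t)\cdots\theta^{m-1}(t)$ has connected image,
so it maps $H$ into $F$. On $H^\theta$ it is the $m$-th power. This proves (i).
Moreover, Lemma \ref{l:dihedral} applies to $H/F$. Hence every real point of
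$H/F$ has the form $b\,\sigma(b)$, and so it lifts to $H(\R)$. By
\ref{ss:standard}(a) this proves (ii).

\emph{Step 3: $H$ is reductive.}
Let $H_1$ be the simply connected cover of the derived group of $H$, and let
$S$ be the identity component of the center of $H$. The group $\mu_m$ acts on
$\wt H=H_1\times S$. We have an equivariant isogeny $\wt H\to H$ with finite
central kernel $N$. Put
\[\wt F=H_1^\theta\times(S^\theta)^\circ.\]
This group is connected, and its image in $H$ is $F$.

Let $h\in H^\theta$ have a lift $\tilde h\in\wt H$. Then
$\tilde h^{-1}\theta(\tilde h)$ lies in the kernel of the norm map $\nu$ on
$N$. Its class in $N/(\theta-1)N$ depends only on $h$, and it is killed by
$m$. In this way we obtain a homomorphism from $H^\theta$ to an abelian group
of odd order. Its kernel is the image of $\wt H^\theta$. Since
$\wt H^\theta/\wt F$ has odd order by Step 2, we obtain (i).

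The map $\wt H/\wt F\to H/F$ is a torsor under the finite abelian $\R$-group
$B=N/(N\cap\wt F)$. For $n=(n_1,s)\in N$, the element $n_1$ is central in
$H_1$. We have $\nu(n_1)\in H_1^\theta$ and $\nu(s)\in(S^\theta)^\circ$.
So $\nu$ kills $B$. By Lemma \ref{l:dihedral} we have $\Ho^1B=1$. Hence every
real point of $H/F$ lifts to a real point of
\[\wt H/\wt F=H_1/H_1^\theta\ \times\ S/(S^\theta)^\circ.\]
By Steps 1 and 2, the group $\wt H(\R)$ acts transitively on these real
points. Therefore $H(\R)$ acts transitively on $(H/F)(\R)$, which proves (ii).

\emph{Step 4: the general case.}
Let $R$ be the unipotent radical of $H$. It has a $\theta$-stable filtration
whose quotients are complex vector spaces, so the finite group
$\langle\theta\rangle$ has trivial first cohomology in $R$. Hence
$H^\theta\to(H/R)^\theta$ is surjective. Its kernel $R^\theta$ is unipotent,
and therefore connected. Both assertions now follow from Step 3 and
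\ref{ss:standard}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:odd}]
We show that assertions (i) and (ii) of Proposition \ref{p:cyclic} hold for
$H^Q$ and $F=(H^Q)^\circ$.

If $Q=\Gm$, we choose an odd $m$ greater than the absolute values of all
weights of $Q$ on the Lie algebra of $H$. Then $H^Q\subseteq H^{\mu_m}$, and
these groups have the same Lie algebra. So the proposition applies.

In general we write $Q=Q_1\times Q'$, where $Q_1$ is $\Gm$ or $\mu_m$ with $m$
odd, and we argue by induction on the number of factors. The group $Q'$ acts
on the connected group $F_1=(H^{Q_1})^\circ$. We have $F=(F_1^{Q'})^\circ$,
and $H^Q/F_1^{Q'}$ embeds into $H^{Q_1}/F_1$. This gives (i). The map
$\Ho^1F\to\Ho^1H$ is the composite $\Ho^1F\to\Ho^1F_1\to\Ho^1H$ of two maps
with trivial kernels. This gives (ii).

By (i) and \ref{ss:standard}(b), every cocycle in $H^Q$ is equivalent in $H^Q$
to a cocycle in $F$. So (ii) implies that $\Ho^1H^Q\to\Ho^1H$ has trivial
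kernel too. The theorem follows from \ref{ss:twist} and \ref{ss:standard}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gradings}]
The two gradings have the same support, and we may assume that it generates
the grading group. Then they are real homomorphisms $\varphi,\varphi'$ from an
odd diagonalizable group $Q$ to the automorphism group of $\mathcal A$. Let
$Q$ act on $H$ by conjugation through $\varphi$. The $H$-orbit of $\varphi$ is
$H/H^Q$, and $\varphi'$ is a real point of it. We apply Theorem \ref{t:odd}.
\end{proof}

\begin{examples}
We show that the hypotheses cannot be dropped.
\begin{enumerate}
\item Let $\mu_2$ act on $\GL_n$ by $g\mapsto(g^t)^{-1}$. Then
  $\Ho^1\mathrm O_n\to\Ho^1\GL_n=1$ is not injective. So $Q$ must be odd.
\item Let the \emph{constant} group $\Z/3\Z$ act on $\SL_2$ by conjugation
  with a real rotation of order $3$. The fixed subgroup is $\mathrm{SO}_2$. It
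  has two cohomology classes, while $\Ho^1\SL_2=1$. So $Q$ must be
  diagonalizable over $\R$.
\item Let $H=S_8$, let $\theta$ be conjugation by $(123)(456)$, and let
  $\sigma$ be conjugation by $t=(12)(45)(78)$. The involution
  $t'=(14)(26)(35)$ also inverts $(123)(456)$. It is conjugate to $t$ in $H$.
  It is not conjugate to $t$ under $H^\theta$, because it interchanges the two
  $3$-cycles. Thus $t't$ is a nontrivial element of
  $\ker[\Ho^1H^\theta\to\Ho^1H]$. So $H$ must be connected.
\item Let $H$ be a projective unitary group of $\C^2\oplus\C^4$, and let
  $\theta$ be conjugation by $(1,-1)$. Consider two Hermitian forms for which
  the summands are orthogonal, with signatures $\big((2,0),(2,2)\big)$ and
  $\big((1,1),(3,1)\big)$. They define different classes in $\Ho^1H^\theta$.
  Their images in $\Ho^1H$ and in $\Ho^1H^a$ agree, since in all four cases
  the total signature is $(4,2)$ up to order. So Theorem \ref{t:two} fails for
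  adjoint groups.
\end{enumerate}
\end{examples}

\section{Orbits in real graded Lie algebras}\label{s:orbits}

\subsection{Summary of some results of Vinberg}\label{ss:vinberg}

Every $x\in\g_1^\C$ has a Jordan decomposition $x=x_s+x_n$ in $\g_1^\C$, which
is real if $x$ is real. The complex Cartan subspaces are conjugate under
$G_0$. The group $W$ is generated by reflections, and restriction to $\cc^\C$
identifies the invariants of $G_0$ with those of $W$. We obtain a quotient map
\[\pi\colon\g_1^\C\to\cc^\C/W\simeq\C^r.\]
All its fibers have codimension $r$. Each fiber contains exactly one
semisimple orbit, and $\pi(x)=\pi(x_s)$. For all this see \cite{V76}. We
choose the basic invariants to be real.

The complexification of a real Cartan subspace is a complex Cartan subspace
\cite[Section 4.4]{BGL}. A nilpotent element $e\in\g_1$ lies in a real
$\mathfrak{sl}_2$-triple $(h,e,f)$ with $h\in\g_0$ and $f\in\g_{-1}$. Over
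$\C$, any two such triples containing $e$ are conjugate under $G_0$; see
\cite{V79} and \cite[Section 4.3]{BGL}.

The stabilizer in $G$ of a semisimple element of $\g^\C$ is a Levi subgroup of
the complex group $G$. So it is connected \cite{St75}, and its derived group
is simply connected.

\subsection{Conjugacy of real elements}

Let $x\in\g_1$, and let $Z$ be its stabilizer in $G$. Since $\sigma x=x$ and
$\theta x=\zeta x$, the group $Z$ is stable under $\sigma$ and $\theta$. Thus
$\mu_m$ acts on the $\R$-group $Z$, and $Z^\theta$ is the stabilizer of $x$ in
$G_0$.

Suppose that $y=gx$ is real, where $g\in G_0(\C)$. Then
\[c=g^{-1}\sigma(g)=g^{-1}\sigma^a(g)\]
is a cocycle in $Z^\theta$. If $c=b^{-1}\sigma(b)$ with $b\in Z^\theta$, then
$gb^{-1}$ lies in $G_0(\R)$ and maps $x$ to $y$. In both theorems below the
necessity of the conditions is obvious.

\begin{proof}[Proof of Theorem \ref{t:orbits-odd}]
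Suppose that $g\in G_0(\C)$ and $g_1\in G(\R)$ lie in the same component of
$\Tr(x,y)$. Then $g=g_1z$ with $z\in Z^\circ$. The cocycle
$c=z^{-1}\sigma(z)$ lies in $(Z^\circ)^\theta$, and it is trivial in
$Z^\circ$. By Theorem \ref{t:odd} it is trivial in $(Z^\circ)^\theta$. This
proves (i).

An element of $G_0(\C)\cdot x\cap G(\R)\cdot x$ lies in $\g_1^\C\cap\g=\g_1$.
If $Z$ is connected, then so is the transporter. So (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orbits-any}]
Here $Z=L$. Suppose that
\[g=g_1z_1=g_2z_2,\qquad g\in G_0(\C),\quad g_1\in G(\R),\quad
g_2\in G^a(\R),\quad z_1,z_2\in L.\]
Then $c=z_1^{-1}\sigma(z_1)=z_2^{-1}\sigma^a(z_2)$.

In case (i) we can take $z_1,z_2\in L'$. Then $c\in(L')^\theta$, and we apply
Theorem \ref{t:two} to the simply connected group $L'$.

In case (ii) the group $L^\theta$ is finite. An automorphism of finite order
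of a nonzero semisimple Lie algebra has nonzero fixed points. So $L$ is a
torus, and we apply Theorem \ref{t:two} to $L$.
\end{proof}

\subsection{Finding a real point in a complex orbit}

\begin{proof}[Proof of Theorem \ref{t:points}]
Let $(h_0,e_0,f_0)$ be a real homogeneous $\mathfrak{sl}_2$-triple with $e_0$
regular. By Panyushev \cite[Theorem 3.5]{Pa05}, the map $\pi$ restricts to an
isomorphism from $e_0+(\z(f_0)\cap\g_1^\C)$ onto $\C^r$. This isomorphism is
defined over $\R$. By Kostant \cite{K63}, all elements of $e_0+\z(f_0)$ are
regular in $\g^\C$.

Let $\Oo$ be a $\sigma$-stable orbit. The point $\pi(\Oo)$ is real. So there
is a regular element $y\in\g_1$ with $\pi(y)=\pi(\Oo)$. Put $p=y_s$. Let $L$
be the stabilizer of $p$ in $G$, and put $\lf=\z(p)$ and
$L_0=(L^\theta)^\circ$. The set
\[\{n\in\lf_1\mid n\text{ is nilpotent and }p+n\in\Oo\}\]
is a $\sigma$-stable orbit of $L^\theta$. By Proposition \ref{p:cyclic}(i) it
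is the union of an odd number of $L_0$-orbits. Hence one of them, say $\Oo'$,
is $\sigma$-stable. It suffices to find a real point in $\Oo'$, and we may
assume that $\Oo'\ne\{0\}$.

The element $y_n$ is a real regular nilpotent element of $\lf$. Let
$h_1\in\lf_0$ be the semisimple element of a real homogeneous
$\mathfrak{sl}_2$-triple in $\lf$ containing $y_n$. Then $h_1$ is regular in
$\lf$. So its centralizer $\ttt_0$ in $\lf_0$ is a $\sigma$-stable Cartan
subalgebra of $\lf_0$. Call a root $\alpha$ of $\lf_0$ positive if the integer
$\alpha(h_1)$ is positive. The set of positive roots is $\sigma$-stable.

Consider the homogeneous triples $(h,n,f)$ in $\lf$ with $n\in\Oo'$. Their
elements $h$ form one $L_0$-orbit. This orbit contains a unique dominant
element $h\in\ttt_0$. Since $\Oo'$ is $\sigma$-stable, uniqueness gives
$\sigma h=h$. Let $\lf_j(k)$ be the $k$-eigenspace of $\ad h$ in $\lf_j$, and
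choose $n\in\Oo'$ lying in a triple with this $h$. By the representation
theory of $\mathfrak{sl}_2$ we have $[\lf_0(0),n]=\lf_1(2)$. So $\Oo'$
contains a nonempty Zariski open subset of the vector space $\lf_1(2)$. This
space is defined over $\R$. Therefore $\Oo'$ has a real point.
\end{proof}

\section{Real Cartan subspaces}\label{s:cartan}

We shall use twice the following fact. If a closed subvariety of $\C^n$ has
codimension at least $2$, then its complement in $\R^n$ is connected.

\subsection{Chains of Cartan subspaces}

\begin{proof}[Proof of Theorem \ref{t:chain}]
For $x\in\g_1$, let $\h(x)$ be the intersection of $\g_1$ with the center of
$\z(x_s)$. Its complexification lies in every complex Cartan subspace
containing $x_s$. There it is the common kernel of those weights of the
Cartan subspace on $\g^\C$ that vanish at $x_s$. Put
\[\Omega_0=\{x\in\g_1\mid\dim\h(x)=r\},\qquad
\Omega=\{x\in\g_1\mid\dim\h(x)\ge r-1\}.\]
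The complements of $\Omega_0$ and $\Omega$ are the sets of real points of the
preimages under $\pi$ of subvarieties of codimension at least $1$ and $2$,
respectively. All fibers of $\pi$ have the same dimension. So $\Omega_0$ is
open and dense, and $\Omega$ is open and connected. For $y\in\Omega_0$ the
space $\h(y)$ is a Cartan subspace, and every Cartan subspace arises in this
way.

Let $x\in\Omega$, and put $\lf=\z(x_s)\cap\g$. The operator $\ad x$ is
invertible on the complement $[x_s,\g]$ of $\lf$. Hence
$[\g_0,x]+\lf_1=\g_1$. So the action map $G_0(\R)\times\lf_1\to\g_1$ is a
submersion at $(1,x)$. Thus every $y\in\Omega_0$ close to $x$ is conjugate
under $G_0(\R)$ to some $y'\in\lf_1$. The space $\h(x)$ commutes with $y'_s$,
and therefore with $\h(y')$. Since it consists of commuting semisimple
elements, it is contained in the Cartan subspace $\h(y')$.

Consider the equivalence relation on Cartan subspaces generated by
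$G_0(\R)$-conjugacy and by having an intersection of dimension at least $r-1$.
We have shown that the class of $\h(y)$ is the same for all $y\in\Omega_0$
close to a given point of $\Omega$. Since $\Omega$ is connected, there is only
one class. Conjugating the successive members of a chain, we may move all
conjugations to its end. The theorem follows.
\end{proof}

\subsection{Galois cohomology of reflection groups}

\begin{proposition}\label{p:reflection}
Let $W\subset\GL(V)$ be a finite group generated by complex reflections, and
let $\sigma$ be a real structure on $V$ normalizing $W$. Assume that all
reflections in $W$ have odd order. Then $\Ho^1W=1$, and the map
$V^\sigma\to(V/W)(\R)$ is surjective.
\end{proposition}

\begin{proof}
We identify $(V/W)(\R)$ with $\R^r$ by means of real basic invariants. Call a
point of $\R^r$ \emph{regular} if $W$ acts freely on its fiber in $V$. The
regular points are dense. For a regular point $a$ and a vector $v$ over it,
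there is a unique $w\in W$ with $w\sigma(v)=v$. It is a cocycle, and its class
$\kappa(a)\in\Ho^1W$ does not depend on $v$. Every cocycle $w$ arises in this
way, because the fixed space of $w\sigma$ is Zariski dense in $V$.

Let $\Omega\subseteq\R^r$ be the complement of the images of the pairwise
intersections of distinct reflecting hyperplanes. It is connected. Let
$a_0\in\Omega$, and let $v$ lie over $a_0$. The stabilizer $W_v$ is generated
by reflections \cite{St64}, so it is cyclic of odd order. Since $a_0$ is real,
the stabilizer of $v$ in $W\rtimes\langle\sigma\rangle$ has order $2|W_v|$.
Hence it contains an involution $w\sigma$.

Let $a\in\R^r$ be a regular point close to $a_0$. The vectors over $a$ that
are close to $v$ form one $W_v$-orbit. This set has odd cardinality, and the
involution $w\sigma$ preserves it. So it contains a fixed point of $w\sigma$.
Thus $\kappa(a)=[w]$ for all regular $a$ close to $a_0$. Since $\Omega$ is
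connected, $\kappa$ is constant. Therefore $\Ho^1W=1$.

It follows that the image of $V^\sigma$ contains all regular points. This
image is closed, because $V\to V/W$ is proper. So it is all of $\R^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Let $N$ and $C$ be the normalizer and the centralizer of $\cc^\C$ in $G_0$, so
that $W=N/C$. The group $C$ is finite, because the grading is stable. We have
$C=T^\theta$, where $T$ is the stabilizer in $G$ of a general element of
$\cc$. By Proposition \ref{p:cyclic}(i), the order of $C$ is odd. So $C$ and
all its twisted forms have trivial $\Ho^1$. Hence the map $\Ho^1N\to\Ho^1W$ is
injective, and $N(\R)\to W(\R)$ is surjective.

The real Cartan subspaces are the real points of $G_0/N$. By
\ref{ss:standard}(a), their conjugacy classes form a subset of $\Ho^1N$. This
proves (i).

Assume that all reflections in $W$ have odd order. By (i) and Proposition
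\ref{p:reflection}, all Cartan subspaces are conjugate, and $\pi(\cc)=\R^r$.
Let $x,y\in\g_1$ be semisimple with $\pi(x)=\pi(y)$. We may assume that they
lie in $\cc$. Then $y=wx$ with $w\in W$, and $w^{-1}\sigma(w)$ is a cocycle in
the stabilizer $W_x$. This stabilizer is $\sigma$-stable and is generated by
reflections \cite{St64}. By Proposition \ref{p:reflection} we have
$\Ho^1W_x=1$. So we can choose $w$ in $W(\R)$, and then lift it to $N(\R)$.
This proves (ii).
\end{proof}

\section{Trivectors of $\R^9$}\label{s:tri}

\subsection{Consequences of the general theory}

Let $\g$ be the split real Lie algebra of type $E_8$, with the $\Z_3$-grading
for which $\g_1\simeq\bigwedge^3\R^9$. Here $G_0=\SL_9/\mu_3$, and
$\SL(9,\R)\to G_0(\R)$ is an isomorphism \cite[Section 3.3]{BGL}. The grading
is stable. The basic invariants have degrees $12,18,24,30$, and all
reflections in $W$ have order $3$; see \cite{VE78}.

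The following corollary contains the three facts mentioned in the
introduction, now obtained without computation.

\begin{corollary}
\begin{enumerate}
\item[\rm(i)] All Cartan subspaces of $\bigwedge^3\R^9$ are conjugate under
  $\SL(9,\R)$.
\item[\rm(ii)] The four basic invariants define a bijection from the set of
  semisimple $\SL(9,\R)$-orbits onto $\R^4$.
\item[\rm(iii)] Every $\SL(9,\C)$-orbit in $\bigwedge^3\C^9$ that is stable
  under complex conjugation contains a real trivector.
\item[\rm(iv)] Two real trivectors $x,y$ are equivalent under $\SL(9,\R)$ if
  and only if some component of their transporter in the complex group $E_8$
  meets both $\SL(9,\C)/\mu_3$ and the split real group $E_8(\R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (i) and (ii) follow from Theorem \ref{t:stable}, and (iv) follows
from Theorem \ref{t:orbits-odd}.

For (iii), we grade $\g$ by the heights of the roots modulo $3$. The part of
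degree $1$ contains a real regular nilpotent element, and the part of degree
$0$ has dimension $80$. The complex group $E_8$ has only one conjugacy class
of elements of order $3$ with centralizer of dimension $80$. So by Corollary
\ref{c:gradings} this grading is conjugate to ours over $\R$. Now we apply
Theorem \ref{t:points}.
\end{proof}

\end{document}
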